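\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\MCSP}[1]{\mbox{\textup{\textsc{Max CSP}}$(#1)$}}
\newcommand{\APX}{\mathbf{APX}}
\newcommand{\PO}{\mathbf{PO}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\val}{\operatorname{val}}

\title{A short proof of the dichotomy for three-valued \textsc{Max CSP}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jonsson, Klasson and Krokhin showed that a maximum constraint satisfaction
problem whose predicates form a core on three values is solvable in polynomial
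time if the predicates are supermodular on a chain, and is $\APX$-complete
otherwise. Their proof uses about sixty gadgets, most of them found by computer.
We give a short proof that uses one gadget construction and one reduction from
\textsc{Max Cut}. The original statement also asserts hardness when no
constraint may be repeated. We show that this clause is false unless
$\PP=\NP$, and we prove its optimal replacement: hardness holds when only unary
constraints may be repeated, and each of them occurs at most twice.
\end{abstract}

\section{Introduction and Related Work}

Many optimization problems, \textsc{Max Cut} and \textsc{Max $k$-Sat} among
them, ask for an assignment that meets as many local requirements as possible.
How well this can be done depends on which requirements are allowed. A
\emph{predicate} on a finite set $D$ is a function $f:D^m\to\{0,1\}$, whose
values we add as integers. Throughout, $\F$ is a finite set of predicates on
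$D$, none of them identically zero.

\begin{definition}
An instance $I$ of $\MCSP\F$ consists of a set $V$ of variables and a list of
\emph{constraints} $f(x_1,\dots,x_m)$, with $f\in\F$ and $x_1,\dots,x_m\in V$.
The value $\val_I(s)$ of an assignment $s:V\to D$ is the number of constraints
that evaluate to $1$ under $s$. The task is to find an assignment of the largest
value, $\Opt(I)$. In the \emph{weighted} problem, each constraint is counted
with a given positive integer weight.
\end{definition}

For $|D|=2$, each such problem is in $\PO$ or is
$\APX$-complete~\cite{Cre,KSTW}. Jonsson, Klasson and Krokhin~\cite{JKK}
extended this to $|D|=3$, with supermodularity as the criterion for
tractability. They reduce the question to lists of $3\times3$ matrices and give
a gadget for each entry. Deineko et al.~\cite{DJKK} used a related
computer-assisted method for larger domains with fixed-value constraints.

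Later classifications avoid computer search. Kolmogorov and
\v{Z}ivn\'y~\cite{KZ}, building on Takhanov~\cite{Tak}, treated languages
containing all unary cost functions by means of a graph on the ordered pairs of
values. Jonsson, Kuivinen and Thapper~\cite{JKT} adapted this graph to cores on
four values; theirs is the work closest to ours. Huber, Krokhin and
Powell~\cite{HKP} classified rational-valued functions on three values, and
Thapper and \v{Z}ivn\'y~\cite{TZ} did so on every finite domain. These four
papers are primarily about exact solvability, and they use weights freely.

We prove the theorem of~\cite{JKK} directly, without lists of predicates,
fractional polymorphisms, linear programming duality or the Boolean dichotomy.
The only substantial results we import are submodular function minimization and
the $\APX$-completeness of \textsc{Max Cut} on cubic graphs. The idea is as
follows. Once constants are available, a core on three values provides every
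unary function. Paths of binary constraints then define an equivalence relation
on the six ordered pairs of values. Either some pair is equivalent to its
reverse, which encodes \textsc{Max Cut}, or the relation yields a chain on which
$\F$ is supermodular.

The relation on pairs is a version of the graph of~\cite{Tak,KZ,JKT}, and we
credit the other borrowed steps where they occur. Our contribution is to carry
out this plan with unary weights in $\{0,1,2\}$ and with a local simulation of
constants. The outcome is a single approximation-preserving reduction, with
exact control of repeated constraints.

That control matters, because \emph{one clause of the original theorem cannot
be proved as stated}. Theorem~3.1 of~\cite{JKK} (we refer throughout to the
December 2004 preprint) claims hardness even when no constraint is repeated.
Proposition~\ref{counter} gives a counterexample, assuming $\PP\ne\NP$.
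Theorem~\ref{main} contains all the other assertions of that theorem and the
optimal correction of this one. If $\F$ has no unary predicate, it gives the
original clause unchanged.

Section~\ref{prelim} fixes terminology and proves three preparatory lemmas.
Section~\ref{mainsec} contains the main proof and the counterexample, and
Section~\ref{concl} makes some closing remarks.

\section{Preliminaries}\label{prelim}

From now on $D=\{0,1,2\}$. For $A\subseteq D$, let $u_A$ be the unary predicate
that equals $1$ exactly on $A$. We write $[\,\cdot\,]$ for the truth value, $0$
or $1$, of a statement.

\subsection{Approximability}

\subsubsection{Definitions}

The classes $\PO$ and $\APX$ consist of the $\NP$ optimization problems that can
be solved in polynomial time exactly and within a constant factor,
respectively. Completeness in $\APX$ refers to $AP$-reductions~\cite{Aus}.
Every problem $\MCSP\F$ is in $\APX$: if $m$ is the largest arity, a random
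assignment satisfies each satisfiable constraint with probability at least
$3^{-m}$, and conditional expectations remove the randomness.

The \emph{error} of a solution to a maximization problem is the optimum minus
its value. An \emph{$L$-reduction} consists of two polynomial-time maps. The
first sends an instance $G$ to an instance $J$ with $\Opt(J)=O(\Opt(G))$. The
second sends a solution of $J$ with error $\varepsilon$ to a solution of $G$
with error $O(\varepsilon)$. An $L$-reduction from a problem in $\APX$ gives an
$AP$-reduction \cite[Lemma~8.2]{Aus}. We reduce from \textsc{Max Cut} on simple
cubic graphs, which is $\APX$-complete~\cite{AK}.

\subsubsection{Reduction techniques}

\begin{definition}
A map $\pi:D\to D$ is an \emph{endomorphism} of $\F$ if $f(\mathbf a)=1$ implies
$f(\pi(\mathbf a))=1$ for all $f\in\F$ and all tuples $\mathbf a$. The set $\F$
is a \emph{core} if all its endomorphisms are permutations. A \emph{section} of
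$\F$ is a unary or binary predicate obtained from a member of $\F$ by
substituting constants for zero or more arguments. We denote the set of sections
by $\Sec$.
\end{definition}

The first lemma streamlines an argument from \cite[Section~3.3]{JKK}.

\begin{lemma}\label{unary}
If $\F$ is a core, then every function $w:D\to\{0,1,2\}$ differs by a constant
from a sum of at most four unary sections, none used more than twice.
\end{lemma}

\begin{proof}
Let $D=\{a,b,c\}$. The map that sends $a$ to $b$ and fixes $b$ and $c$ is not an
endomorphism. So some $f\in\F$ drops from $1$ to $0$ when all entries $a$ of
some tuple are changed to $b$. Changing them one at a time, we find a unary
section $u$ with $u(a)=1$ and $u(b)=0$. Thus, for every naming of the three
values, $u_{\{a\}}$ or $u_{\{a,c\}}$ is a section.

If $u_{\{a\}}\notin\Sec$, then $u_{\{a,b\}},u_{\{a,c\}}\in\Sec$, and their sum
is $u_{\{a\}}+1$. If $u_{\{a,c\}}\notin\Sec$, then $u_{\{a\}},u_{\{c\}}\in\Sec$,
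and their sum is $u_{\{a,c\}}$. Hence every unary predicate is, up to a
constant, a sum of at most two distinct sections. Finally,
$w=[w\ge1]+[w\ge2]$.
\end{proof}

It is standard to simulate constants by variables whose values are forced to
describe an endomorphism; see~\cite{JKT}. We give each constraint its own copy
of these variables, which makes weights unnecessary.

\begin{lemma}\label{constants}
Let $\F$ be a core and let $k$ be fixed. Let $I$ be an instance of $\MCSP\Sec$
with $q$ constraints, each variable lying in at most $k$ of them. In polynomial
time one can construct an instance $J$ of $\MCSP\F$ with $O(q)$ constraints such
that:
\begin{enumerate}
\item any assignment for $J$ can be converted in polynomial time into an
assignment for $I$ with no larger error;
\item a constraint that is repeated in $J$ occurs at least as often in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
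Number the constraints of $I$ as $1,\dots,q$, and introduce new variables
$z_{i,a}$ for $1\le i\le q$ and $a\in D$. Write the section in constraint $i$ as
a member of $\F$ with constants, and replace each constant $a$ by $z_{i,a}$.
Next, for all constraints $i,j$ that share a variable, including $i=j$, add the
\emph{guards}
\[
f(z_{i_1,a_1},\dots,z_{i_m,a_m}),\qquad
f\in\F,\quad f(a_1,\dots,a_m)=1,\quad i_1,\dots,i_m\in\{i,j\}.
\]
Each guard is included only once, and their number $N$ is $O(q)$. This defines
$J$. A constraint of $J$ that contains a new variable occurs once, and the
others come unchanged from $I$, so (2) holds. Setting $z_{i,a}=a$ satisfies all
guards, so $\Opt(J)\ge\Opt(I)+N$.

Let $\sigma$ be an assignment for $J$, and put $\pi_i(a)=\sigma(z_{i,a})$. For
each violated guard, choose a variable $z_{i,a}$ in it and \emph{discard}
constraint $i$. Suppose that $i$ and $j$ are not discarded and share a variable.
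Then all their guards hold. So every map $\pi$ with
$\pi(a)\in\{\pi_i(a),\pi_j(a)\}$ for all $a$ is an endomorphism, and hence a
permutation. A permutation cannot be changed at just one point and remain a
permutation, so $\pi_i=\pi_j$.

We may therefore define $s(x)=\pi_i^{-1}(\sigma(x))$, where $i$ is any
undiscarded constraint containing $x$. If there is none, choose $s(x)$
arbitrarily. The map $\pi_i^{-1}$ is a power of $\pi_i$, so it is an
endomorphism. Thus $s$ satisfies each undiscarded constraint whose replacement
is satisfied by $\sigma$. There are no more discarded constraints than violated
guards, so $\val_J(\sigma)\le\val_I(s)+N$. Together with
$\Opt(J)\ge\Opt(I)+N$, this gives (1).
\end{proof}

\subsection{Supermodularity}\label{supermod}

A \emph{chain} is a linear order on $D$. Given a chain, let $\sqcap$ and
$\sqcup$ denote the coordinatewise minimum and maximum of tuples.

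\begin{definition}
A function $f$ on $D^m$ is \emph{supermodular} on the chain if
\[
f(\mathbf a)+f(\mathbf b)\le f(\mathbf a\sqcap\mathbf b)+f(\mathbf a\sqcup\mathbf b)
\qquad\text{for all }\mathbf a,\mathbf b\in D^m .
\]
The set $\F$ is supermodular on the chain if all its members are.
\end{definition}

By a \emph{pair} we mean an ordered pair $p=ab$ of distinct values. Its reverse
is $\bar p=ba$. For a binary function $h$, put
\[
\delta_h(ab,cd)=h(a,c)+h(b,d)-h(a,d)-h(b,c).
\]
Reversing either pair changes the sign of $\delta_h$. The next lemma goes back
to Topkis~\cite{Top}.

\begin{lemma}\label{binary}
Fix a chain. If $\delta_g(ab,cd)\ge0$ for every binary section $g$ and all $a<b$
and $c<d$, then $\F$ is supermodular on the chain.
\end{lemma}

\begin{proof}
The hypothesis says that, for $f\in\F$, the gain from raising one argument does
not decrease when another argument is raised. Pass from
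$\mathbf a\sqcap\mathbf b$ to $\mathbf a$, and from $\mathbf b$ to
$\mathbf a\sqcup\mathbf b$, by raising the coordinates $i$ with $b_i<a_i$ one at
a time, in the same order. At each stage the two tuples differ only in the
coordinates $j$ with $a_j<b_j$, where the second is higher. So each step gains
at least as much in the second sequence as in the first. Summing gives
$f(\mathbf a)-f(\mathbf a\sqcap\mathbf b)\le f(\mathbf a\sqcup\mathbf b)-f(\mathbf b)$.
\end{proof}

\section{Main result}\label{mainsec}

\begin{theorem}\label{main}
Let $\F$ be a core on $D=\{0,1,2\}$. If $\F$ is supermodular on some chain, then
weighted $\MCSP\F$ is in $\PO$. Otherwise unweighted $\MCSP\F$ is
$\APX$-complete, even on instances in which each unary constraint occurs at most
twice and no other constraint is repeated.
\end{theorem}

\begin{proof}
The first assertion is due to Cohen et al.~\cite{CCJK}, and we recall the
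reason. Rename the values so that the chain is $0<1<2$, and encode an assignment
$s$ by the set $\{(x,i):1\le i\le s(x)\}$. These sets are the down-sets of the
order on $V\times\{1,2\}$ given by $(x,1)<(x,2)$. The operations $\sqcap$ and
$\sqcup$ become intersection and union, so the negated objective function is
submodular. A submodular function on the down-sets of a given finite poset can
be minimized in polynomial time from a value oracle~\cite{Sch}.

For the second assertion, assume that $\F$ is a core that is supermodular on no
chain. Subsection~\ref{wires} introduces our gadgets, and
Subsection~\ref{reversal} finds one that rewards disagreement between two
values. Subsection~\ref{last} uses it to reduce from \textsc{Max Cut}, which
completes the proof.
\end{proof}

\subsection{Paths of binary constraints}\label{wires}

\begin{definition}
The \emph{wires} form the smallest set of binary functions that contains the
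binary sections and, together with $h$ and $k$, contains the transpose
$h^{T}(x,y)=h(y,x)$ and the function
\begin{equation}\label{compose}
H(x,y)=\max_{z\in D}\bigl(h(x,z)+w(z)+k(z,y)\bigr)
\end{equation}
for every $w:D\to\{0,1,2\}$.
\end{definition}

Unfolded, a wire is the optimum of a path of binary sections from $x$ to $y$.
Each inner variable of the path carries one function $w$, and the two ends carry
none. Wires are integer-valued, and
\begin{equation}\label{lip}
\text{changing one argument of a wire changes its value by at most }1.
\end{equation}
Indeed, this holds for predicates and is preserved by both operations.

\begin{lemma}\label{trans}
Let $h$ and $k$ be wires with $\delta_h(p,cd)>0$ and $\delta_k(cd,q)>0$. Then
$w$ can be chosen in \eqref{compose} so that $\delta_H(p,q)>0$ and, for all $x$
and $y$, the maximum is attained at some $z\in\{c,d\}$.
\end{lemma}

\begin{proof}
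Write $p=ab$ and $q=a'b'$, and put
\[
\lambda(x)=h(x,c)-h(x,d),\qquad \mu(y)=k(c,y)-k(d,y).
\]
These functions take values in $\{-1,0,1\}$ by \eqref{lip}. The hypotheses say
that $\lambda(a)>\lambda(b)$ and $\mu(a')>\mu(b')$. Hence some $t\in\{-1,0,1\}$
satisfies
\[
\lambda(b)+\mu(b')<t<\lambda(a)+\mu(a').
\]
Define $w$ by $w(d)-w(c)=t$, $\max(w(c),w(d))=2$, and $w(e)=0$ for the third
value $e$. Moving $z$ from $e$ to a value with $w=2$ gains $2$, and loses at
most $1$ in each of $h$ and $k$. So the maximum is attained in $\{c,d\}$, and
\[
H(x,y)=h(x,d)+w(d)+k(d,y)+\max\bigl(0,\ \lambda(x)+\mu(y)-t\bigr).
\]
Only the last term contributes to $\delta_H$. Let $A,B,C,C'$ be the values of
$\lambda(x)+\mu(y)-t$ at $(a,a')$, $(b,b')$, $(a,b')$, $(b,a')$, respectively.
Then $B<0<A$, both $C$ and $C'$ are less than $A$, and $C+C'=A+B<A$. Therefore
\[
\delta_H(p,q)=A-\max(0,C)-\max(0,C')=A-\max(0,C,C',C+C')>0.\qedhere
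\]
\end{proof}

\subsection{A wire that reverses a pair}\label{reversal}

The next proof follows the approach of~\cite{KZ,JKT}. That cycles in the
resulting tournament are harmless is also known; see \cite{CCJ} and the footnote
to Corollary~13 in the preprint of~\cite{KZ}.

\begin{proposition}\label{reverse}
There are a wire $h$ and a pair $ab$ with $\delta_h(ab,ba)>0$.
\end{proposition}

\begin{proof}
For pairs $p$ and $q$, write $p\sim q$ if $p=q$ or if $\delta_h(p,q)>0$ for some
wire $h$. This relation is symmetric by transposition and transitive by
Lemma~\ref{trans}. Also, $p\sim q$ implies $\bar p\sim\bar q$.

Suppose that no pair is equivalent to its reverse. Then reversal matches each
equivalence class with a different class. Choose one class from each matched
couple, and let $T$ be the union of the chosen classes. Exactly one of $p$ and
$\bar p$ lies in $T$, so $T$ is a tournament on $D$. Moreover,
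\[
\delta_h(p,q)\ge0\qquad\text{for all wires $h$ and all }p,q\in T,
\]
since otherwise $p\sim\bar q$, which would put $\bar q$ in $T$.

If $T$ is transitive, then it is a chain, and $\F$ is supermodular on it by
Lemma~\ref{binary}. Otherwise $T=\{ab,bc,ca\}$, and the identity
\[
\delta_h(p,ab)+\delta_h(p,bc)+\delta_h(p,ca)=0
\]
forces every $\delta_h$ to vanish on $T\times T$, and hence everywhere. Then
$\F$ is supermodular on every chain. Both outcomes contradict our assumption on
$\F$.
\end{proof}

In the reduction, a vertex variable meets four wires, and a unary weight of $2$
need not keep it away from the third value. We therefore arrange that the third
value is never useful.

\begin{lemma}\label{dominate}
There are a wire $H$ and a naming $D=\{c,d,e\}$ such that $\delta_H(cd,dc)>0$
and replacing $e$ by $c$ in either argument never decreases $H$.
\end{lemma}

\begin{proof}
Take $h$ and $ab$ from Proposition~\ref{reverse}. Put $v(x)=(h(x,a),h(x,b))$ and
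$\Delta(x)=h(x,a)-h(x,b)$. Note that $\Delta(a)\ne\Delta(b)$. By \eqref{lip},
the three vectors $v(x)$ lie in a translate of $\{0,1\}^2$, so two of them are
comparable coordinatewise. Also, any two with the same $\Delta$ are comparable.
So we can name the values so that $v(e)\le v(c)$ and, if $\Delta$ is not
injective, $\Delta(e)=\Delta(c)$. In either case $\Delta(c)\ne\Delta(d)$.

Exchanging $a$ and $b$ if necessary, we have $\Delta(c)>\Delta(d)$. Then
\[
\delta_h(cd,ab)>0,\qquad \delta_h(ab,ba)>0,\qquad \delta_{h^T}(ba,dc)>0 .
\]
Two applications of Lemma~\ref{trans} give a wire
\[
H(x,y)=\max_{z,z'\in\{a,b\}}\bigl(h(x,z)+w(z)+h(z,z')+w'(z')+h(y,z')\bigr)
\]
with $\delta_H(cd,dc)>0$. The second property follows from $v(e)\le v(c)$.
\end{proof}

\subsection{The last step}\label{last}

Take $H,c,d,e$ from Lemma~\ref{dominate}, and let $\delta=\delta_H(cd,dc)\ge1$.
For suitable constants $\kappa,\rho,\tau$ and all $x,y\in\{c,d\}$,
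\begin{equation}\label{boolean}
H(x,y)=\kappa+\tfrac12\bigl(\delta\,[x\ne y]+\rho\,[x=c]+\tau\,[y=c]\bigr).
\end{equation}
By \eqref{lip}, the differences $H(c,d)-H(d,d)=(\rho+\delta)/2$ and
$H(c,c)-H(d,c)=(\rho-\delta)/2$ are distinct members of $\{-1,0,1\}$. So
$|\rho|\le1$ and $\rho\equiv\delta\pmod 2$. The same holds for $\tau$.

\paragraph{The instance.}
Let $G$ be a simple cubic graph with $n$ vertices. Take two copies of $G$ and
join corresponding vertices, obtaining a simple $4$-regular graph $G'$. Regard
the vertices of $G'$ as variables, orient the edges arbitrarily, and sum
$H(x,y)$ over the edges $(x,y)$.

By \eqref{boolean}, the four edges at a vertex $x$ contribute a term $r_x[x=c]$,
where $r_x$ is half the sum of four numbers from $\{\rho,\tau\}$. Thus $r_x$ is
an integer with $|r_x|\le2$. We cancel this term by setting
\[
w_x(c)=\max(0,-r_x),\qquad w_x(d)=\max(0,r_x),\qquad w_x(e)=0,
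\]
and we define
\[
\Phi=\sum_{(x,y)\in E(G')}H(x,y)+\sum_{x\in V(G')}w_x(x).
\]
Replacing $e$ by $c$ never decreases $\Phi$. On assignments with values in
$\{c,d\}$, the function $\Phi$ equals a constant plus $\delta/2$ times the size
of the corresponding cut of $G'$.

Unfold each copy of $H$ into a path with fresh inner variables. Every variable
now carries exactly one function $D\to\{0,1,2\}$, which we replace by unary
sections using Lemma~\ref{unary}. The result is an instance $I$ of $\MCSP\Sec$
with $O(n)$ constraints, and maximizing $\val_I$ over the inner variables gives
$\Phi$ plus a constant. Each variable lies in at most eight constraints, each
unary constraint occurs at most twice, and no binary constraint is repeated.
Lemma~\ref{constants} turns $I$ into an instance $J$ of $\MCSP\F$ that obeys the
restrictions in Theorem~\ref{main}.

\paragraph{Correctness.}
We have $\Opt(J)=O(n)$ and $\Opt(G)\ge3n/4$, so $\Opt(J)=O(\Opt(G))$. Consider
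an assignment for $J$ with error $\varepsilon$. Convert it into an assignment
for $I$ by Lemma~\ref{constants}, restrict this to $V(G')$, and replace $e$ by
$c$. The result is within $\varepsilon$ of the maximum of $\Phi$, so it defines
a cut of $G'$ with error at most $2\varepsilon/\delta\le2\varepsilon$.

Cutting the two copies of $G$ optimally, with sides exchanged, shows that
$\Opt(G')=2\Opt(G)+n$. Our cut of $G'$ therefore contains at least
$2\Opt(G)-2\varepsilon$ edges inside the two copies. In the better copy it is a
cut of $G$ with error at most $\varepsilon$. This is an $L$-reduction, and
Theorem~\ref{main} is proved. \qed

\subsection{Repetitions cannot be forbidden altogether}

This subsection is independent of the proof above. It shows that ``twice'' in
Theorem~\ref{main} cannot be replaced by ``once'' unless $\PP=\NP$.

\begin{proposition}\label{counter}
Let $g(x,y)=[x\le y\le1]$ and $\F=\{g,u_{\{0\}},u_{\{1\}},u_{\{2\}}\}$. Then
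$\F$ is a core and is supermodular on no chain. However, unweighted $\MCSP\F$ is
solvable exactly in polynomial time on instances without repeated constraints.
\end{proposition}

\begin{proof}
The unary predicates force every endomorphism to be the identity. Reversing a
chain does not affect supermodularity, so there are three chains to check. On
each of them $g$ violates the defining inequality:
\[
\begin{array}{ll}
0<1<2:\quad & g(1,1)+g(2,0)=1>0=g(1,0)+g(2,1),\\
1<0<2:\quad & g(0,0)+g(1,2)=1>0=g(1,0)+g(0,2),\\
0<2<1:\quad & g(0,1)+g(2,2)=1>0=g(0,2)+g(2,1).
\end{array}
\]

Take an instance without repetitions. Call two distinct variables adjacent if
they share a constraint; we may assume that the resulting graph is connected.
Suppose an assignment gives the value $2$ to $x$ and a value $a\in\{0,1\}$ to a
neighbour $y$. Change the value of $x$ to $a$. The only constraint that can be
lost is the single copy of $u_{\{2\}}(x)$, because $g$ vanishes whenever an
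argument is $2$. A constraint on $x$ and $y$ is gained, because $g(a,a)=1$. So
the value of the assignment does not decrease.

Repeating this step shows that some optimal assignment is either constantly $2$
or has all its values in $\{0,1\}$. On $\{0,1\}$ the predicate $g$ is $x\le y$,
so the best assignment of the second kind is found by a minimum $s$--$t$ cut
computation. We return the better of the two candidates.
\end{proof}

The predicate $g$ is the first one treated in Case~2 of the appendix
of~\cite{JKK}, through the correct identity
$[x=y]+1=g(x,y)+g(y,x)+u_{\{2\}}(x)+u_{\{2\}}(y)$. Substituting this identity
into an instance creates one copy of $u_{\{2\}}(x)$ for each equality constraint
on $x$. This is how repetitions enter the original argument.

\section{Conclusion}\label{concl}

The dichotomy for three-valued \textsc{Max CSP} follows from composing binary
constraints along paths and examining a tournament on three vertices. The
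argument also determines how much repetition hardness requires: two copies of
each unary constraint always suffice, and one copy may not unless $\PP=\NP$. In
addition, each variable in the instances we construct occurs a bounded number of
times.

The size of the domain is used most importantly in Lemma~\ref{unary}. On four
values a core need not provide all unary functions, and there are tractable
cores that are supermodular on no chain~\cite{JKT}. It would be interesting to
know whether two copies of each unary constraint suffice for hardness over every
finite domain.

\end{document}
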